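\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}

\title[Euler class and Dehn filling: a short proof]{Euler class and Dehn filling:\\ a short proof of Hu's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ying Hu determined when a foliation on a Dehn filling of a $\Q$-homology solid torus has zero Euler class, provided that it is transverse to the core of the filling. We give a short proof of her criterion in its most general form. A Dehn filling adds no $1$-cells and only one $2$-cell, so a trivialization over the unfilled manifold gives an Euler cocycle supported on a single cell. Its value there decides whether the Euler class vanishes, and also gives the order of the class. We then deduce Hu's congruence for fibered manifolds and her restrictions on the filling slopes.
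\end{abstract}

\maketitle

\section{Introduction}

In this article, a foliation means a co-oriented, co-dimension one foliation of a compact, connected, oriented $3$-manifold, with smooth leaves and a continuous tangent plane field. The Euler class $e(\F)$ of a foliation $\F$ is that of the oriented plane bundle $T\F$. A foliation is \emph{taut} if each leaf meets a closed curve transverse to the foliation.

The L-space Conjecture \cite{BGW13,Juh15} proposed, among other things, that an irreducible $\Q$-homology sphere carries a taut foliation exactly when its fundamental group is left-orderable. Thurston's universal circle produces a left-order from any taut foliation on such a manifold whose Euler class vanishes \cite{CD03,BH19}. It is therefore useful to be able to decide whether this class vanishes.

\subsection{When does the Euler class vanish?}
For foliations transverse to the core of a Dehn filling, the answer is the main theorem of Hu's paper \cite{Hu23}. We state it here for $\Z$-homology solid tori, using the notation of \S\ref{subsec: notation}. The versions for $\Q$-homology solid tori, \cite[Theorem 3.4 and Remark 3.5]{Hu23}, are proved as well; see Theorem \ref{thm: main}, Corollary \ref{cor: Hu} and Remark \ref{rem: beta}.

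\begin{theorem}[Theorem 1.4 in \cite{Hu23}]\label{thm: zhs}
Let $X$ be a $\Z$-homology solid torus, with $H_2(X,\partial X)$ generated by the surface $F$. Let $\hF$ be a foliation on $X(p/q)$, $p>0$, that meets the filling solid torus in meridian disks, each having oriented boundary $p\mu+q\lambda$. Put $\F=\hF|_X$ and $a=e_\sigma(\F)([F])$, where $\sigma$ is an outward pointing section of $T\F$ along $\partial X$. Then $e(\hF)=0$ if and only if $aq\equiv 1 \pmod p$.
\end{theorem}

Hu's proof starts from relative Euler classes on $X$ and on the filling solid torus $N$, and combines them through the exact sequence
\[
0\to H^1(\partial X)\to H^2(X,\partial X)\oplus H^2(N,\partial N)\to H^2(X(p/q))\to 0.
\]
Necessity comes from this sequence. Sufficiency is a separate argument, in which a second exact sequence supplies a class in $H^1(\partial X)$ that is then corrected to fit $N$ \cite[Lemma 3.1]{Hu23}. Santoro \cite{San22} follows the same route for manifolds with two boundary tori.

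Our proof applies the definition of the Euler class directly to the closed manifold. The $1$-skeleton of $X(p/q)$ can be taken inside $X$, and so can every $2$-cell except one meridian disk. A nowhere vanishing section over $X$ thus gives an Euler cocycle that is just one integer, and one sees at once which integers are coboundaries. Neither exact sequence is needed, and nothing has to be glued or corrected. One computation gives both implications for all $\Q$-homology solid tori. It also gives the order of $e(\hF)$, which in Theorem \ref{thm: zhs} is $p/\gcd(p,aq-1)$.

\begin{remark}[Related work]
The tools we use are classical. Concentrating an obstruction on the meridian disks of filling tori is familiar from the Euler number of a Seifert fibration. Dunfield \cite{Dun20} and Cigna \cite{Cig26} compute Euler cocycles of foliations on cell structures coming from triangulations and branched surfaces. Hu explains her congruence informally, after \cite[Remark 3.5]{Hu23}, as a matching condition for sections over $X$ and $N$, and the winding number $w$ below is a geometric form of her class $\beta$ (Remark \ref{rem: beta}).
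\end{remark}

\subsection{Fibered manifolds and filling slopes}
Hu gives two applications of her criterion. For certain foliations on fillings of a fibered knot exterior of genus $g$, the congruence becomes $(2g-1)|q|\equiv 1\pmod p$. In the other direction, the slopes for which a taut foliation transverse to the core can have zero Euler class form a nowhere dense set. We include brief derivations of both (Proposition \ref{prop: fibered} and Theorem \ref{thm: slopes}). Their geometric inputs are the same as in \cite{Hu23}.

\subsection*{Organization of the paper}
Section \ref{sec: euler} recalls the definition of the Euler class. The criterion is proved in \S\ref{sec: main}, and the applications are in \S\ref{sec: fibered} and \S\ref{sec: slopes}.

\section{The Euler class of a plane bundle}\label{sec: euler}

Coefficients are in $\Z$, and \emph{all sections are assumed to be nowhere vanishing}.

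Let $\xi$ be an oriented plane bundle over a CW complex $B$. A choice of metric makes $\xi$ a complex line bundle, so two sections $s,t$ over a subspace $Y$ have a quotient $s/t\colon Y\to\mathbb{C}\setminus\{0\}$. We write $\deg_\gamma(s/t)$ for its winding number along $\gamma\in H_1(Y)$. This number is linear in $\gamma$, and it turns products of maps into sums.

Any section $s$ over the $1$-skeleton $B^{(1)}$ determines a cellular $2$-cocycle $c_s$. Its value on an oriented $2$-cell $E$ is
\begin{equation}\label{equ: cocycle}
c_s(E)=\deg_{\partial E}(s/t),
\end{equation}
where $t$ is any section of the pullback of $\xi$ to the disk $E$. The \emph{Euler class} is $e(\xi)=[c_s]\in H^2(B)$. It does not depend on the choices, and it is zero exactly when $\xi$ has a section over $B$. Given a section $\sigma$ over a subcomplex $A$, choose $s$ to agree with $\sigma$ on $A^{(1)}$. Then $c_s$ vanishes on $A$ and represents the \emph{relative Euler class} $e_\sigma(\xi)\in H^2(B,A)$. See \cite[\S 12]{MS74} and \cite[Chapter 4]{CC03}.

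If $\xi$ has a section $v$ over $B$, we may take $t=v$ for every cell in (\ref{equ: cocycle}). Summing over the cells of a relative $2$-cycle $z$ then gives
\begin{equation}\label{equ: boundary}
e_\sigma(\xi)([z])=\deg_{\partial z}(\sigma/v).
\end{equation}

\section{The criterion for the Euler class to vanish}\label{sec: main}

\subsection{Notation and conventions}\label{subsec: notation}
Let $X$ be a $\Q$-homology solid torus, that is, a compact oriented $3$-manifold with the rational homology of $D^2\times S^1$. Its boundary is a torus. Let $F$ be a properly embedded oriented surface whose class generates $H_2(X,\partial X)\cong\Z$, and write $[\partial F]=k\lambda$ with $\lambda\in H_1(\partial X)$ primitive and $k\geq 1$. We call $\lambda$ the \emph{longitude}; its order in $H_1(X)$ is $k$. A \emph{meridian} is a class $\mu$ that forms a basis of $H_1(\partial X)$ with $\lambda$ and intersects $F$ positively. By Poincar\'e--Lefschetz duality, $H^1(X)$ is generated by the class $\phi$ that counts intersections with $F$, and
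\begin{equation}\label{equ: phi}
\phi(\mu)=k,\qquad \phi(\lambda)=0.
\end{equation}

The Dehn filling $X(p/q)=X\cup N$ is obtained by gluing in a solid torus $N$ whose meridian disks are bounded by curves in the class $\pm(p\mu+q\lambda)$. We say that a foliation $\hF$ on $X(p/q)$ is \emph{transverse to the core} if $\hF|_N$ is the foliation by meridian disks. After shrinking $N$, this holds whenever the core of $N$ is a closed transversal. For such a foliation we fix one of the disks $D$, give it the orientation of the leaves, and choose the sign of the pair $(p,q)$ so that
\[
[\partial D]=p\mu+q\lambda.
\]
The convention of \cite{Hu23} is the case $p>0$, but we allow any $p$. We put $\F=\hF|_X$, let $\sigma$ be a section of $T\F$ along $\partial X$ that points out of $X$, and set $a=e_\sigma(\F)([F])$.

\subsection{The Euler cocycle of a Dehn filled manifold}
The class $e(\hF)$ restricts to $e(\F)\in H^2(X)$, so it can vanish only if $e(\F)=0$. The following theorem therefore decides every case.

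\begin{theorem}\label{thm: main}
Let $X$ be a $\Q$-homology solid torus and $\hF$ a foliation on $X(p/q)$ transverse to the core. Suppose that $e(\F)=0$. Let $v$ be any section of $T\F$ over $X$, and put $w(\gamma)=\deg_\gamma(\sigma/v)$ for $\gamma\in H_1(\partial X)$. Then $k$ divides $a$, and the order of $e(\hF)$ in $H^2(X(p/q))$ equals the order of
\[
d=1-p\,w(\mu)-aq/k
\]
in $\Z/kp\Z$. In particular, $e(\hF)=0$ if and only if
\begin{equation}\label{equ: criterion}
aq/k+p\,w(\mu)\equiv 1\pmod{kp}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{equ: boundary}), $a=w(\partial F)=k\,w(\lambda)$. So $k$ divides $a$, and $d=1-w(\partial D)$.

Give $X$ a cell structure in which $\partial X$ and $\partial D$ are subcomplexes. Since $N$ cut along $D$ is a ball, $X(p/q)$ is obtained from $X$ by attaching the $2$-cell $D$ and one $3$-cell. Hence $v$ is defined on the whole $1$-skeleton of $X(p/q)$ and on every $2$-cell other than $D$. Thus $e(\hF)=[c_v]$, and $c_v$ vanishes on all $2$-cells other than $D$.

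Identify $D$ with the unit disk in $\mathbb{C}$, preserving orientations, and let $t$ be the constant section $1$ of $T\hF|_D=TD$. Along $\partial D$ the section $\sigma$ points into $D$, so $\sigma/t$ is homotopic to $z\mapsto -z$ and has winding number $1$. Therefore
\[
c_v(D)=\deg_{\partial D}(v/t)=\deg_{\partial D}(\sigma/t)-\deg_{\partial D}(\sigma/v)=1-w(\partial D)=d.
\]

Finally, $X$ and $X(p/q)$ have the same $1$-cochains. For such a cochain $u$ and an integer $j$, the equation $\delta u=jc_v$ says exactly that $u$ is a cocycle on $X$ and $u(\partial D)=jd$. The cocycles on $X$ represent the multiples of $\phi$, and $\phi(\partial D)=kp$ by (\ref{equ: phi}). So $j\,e(\hF)=0$ if and only if $jd\in kp\Z$.
\end{proof}

\begin{corollary}[Theorem 3.4 in \cite{Hu23}]\label{cor: Hu}
Let $X$ be a $\Q$-homology solid torus and $\hF$ a foliation on $X(p/q)$ transverse to the core. If $e(\hF)=0$, then
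\begin{enumerate}
\item $e(\F)=0$ in $H^2(X)$;
\item $k$ divides $a$, and $aq/k\equiv 1\pmod p$.
\end{enumerate}
When $k=1$, the converse also holds.
\end{corollary}

\begin{proof}
We have already noted that (1) is necessary. Given (1), Theorem \ref{thm: main} applies. Reducing (\ref{equ: criterion}) modulo $p$ gives the congruence in (2), and the two are equivalent when $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: zhs}]
Here $H^2(X)=0$, and $k=1$ because $H_1(X)$ has no torsion. So the condition in Corollary \ref{cor: Hu} is just $aq\equiv 1\pmod p$.
\end{proof}

\begin{remark}[Hu's formulation for $k>1$]\label{rem: beta}
The necessary and sufficient condition in \cite[Remarks 3.3 and 3.5]{Hu23} is that $e(\F)=0$ and that (\ref{equ: criterion}) holds with $w$ replaced by any class $\beta\in H^1(\partial X)$ satisfying $\delta\beta=e_\sigma(\F)$. This is the same condition as ours. Indeed, extend $\sigma$ to a section $s$ over $X^{(1)}\cup\partial X$, and let $u$ be a $1$-cochain with $u(\gamma)=\deg_\gamma(s/v)$ for all cycles $\gamma$ in $X^{(1)}$. Then $u|_{\partial X}$ represents $w$ and $\delta u=c_s$, so $w$ is one such class. Any other differs from $w$ by a multiple of $\phi|_{\partial X}$, which changes the left side of (\ref{equ: criterion}) by a multiple of $kp$.
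\end{remark}

\begin{remark}[Several boundary tori]
Let $X$ be any compact oriented $3$-manifold bounded by tori, all of which are filled, and let $\hF$ be transverse to all the cores. Suppose that $v$ is a section of $T\F$. Each filling adds one $2$-cell $D_i$, and the proof above gives $c_v(D_i)=1-w(\partial D_i)$. So $e(\hF)=0$ if and only if some $u\in H^1(X)$ satisfies $u(\partial D_i)=1-w(\partial D_i)$ for every $i$. Compare \cite{San22} for the case of two tori.
\end{remark}

\section{Dehn fillings of fibered manifolds}\label{sec: fibered}

For the taut foliations of Roberts \cite{Rob01} and Krishna \cite{Kri20}, Hu reads off two properties from the branched surfaces that carry them \cite[\S 4.3]{Hu23}. We take these properties as hypotheses. For those foliations, the conclusion is \cite[Theorem 1.7]{Hu23}.

\begin{proposition}\label{prop: fibered}
Let $X$ be the exterior of a fibered knot in a $\Q$-homology sphere, with fiber $F$ of genus $g$. Let $\hF$ be a foliation on $X(p/q)$ transverse to the core. Suppose that
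\begin{enumerate}
\item some vector field along $F$, tangent to $\partial X$ along $\partial F$, is positively transverse to both $F$ and $\F$;
\item the oriented boundary curves of the leaves of $\F$ have positive $\lambda$-coordinate in the basis $\mu,\lambda$.
\end{enumerate}
Then $e(\hF)=0$ if and only if $e(\F)=0$ and $(2g-1)|q|\equiv 1\pmod p$.
\end{proposition}

\begin{proof}
Projection along the vector field in (1) is an orientation-preserving isomorphism $T\F|_F\to TF$, and it sends $\sigma$ to an outward pointing section. So $a=\chi(F)=1-2g$ by the Poincar\'e--Hopf Theorem. The disk $D$ and the adjacent leaf of $\F$ induce opposite orientations on $\partial D$, so (2) says that $q<0$ in the convention of \S\ref{subsec: notation}. Hence $aq=(2g-1)|q|$. Since $k=1$, Corollary \ref{cor: Hu} gives the result.
\end{proof}

\section{Restrictions on the filling slopes}\label{sec: slopes}

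Fix a $\Q$-homology solid torus $X$ and a meridian $\mu$. Let $\mathcal{S}_{X,\mu}\subset\R\cup\{\frac10\}$ be the set of slopes $p/q$ for which $X(p/q)$ has a taut foliation that is transverse to the core and has zero Euler class. Let $\mathsf{x}$ be the Thurston norm of $[F]$. As in \cite{Hu23}, we assume that $\mathsf{x}\neq 0$.

We need the following case of Thurston's inequality \cite[\S 3, Corollary 1]{Thu86}; see also \cite{Gab00}.

\begin{theorem}[Thurston]\label{thm: Thurston}
If $\F$ is a taut foliation on $X$ that meets $\partial X$ transversely in circles, then $|e_\sigma(\F)([F])|\leq\mathsf{x}$.
\end{theorem}

This applies to $\F=\hF|_X$ whenever $\hF$ is taut and transverse to the core. Indeed, a leaf of $\F$ that meets $\partial X$ meets a closed transversal parallel to the core. Any other leaf is a leaf of $\hF$, and a closed transversal through it can be perturbed off the core and then slid out of $N$ along the meridian disks.

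The next theorem contains \cite[Theorems 1.12 and 5.2]{Hu23}. The argument is Hu's, except that we work with $q/p$ in place of $p/q$ in Part (2). This replaces her infinite union of rescaled sets by a finite one.

\begin{theorem}\label{thm: slopes}
With the notation above, the following hold.
\begin{enumerate}
\item Every $p/q\in\mathcal{S}_{X,\mu}$ outside $\Z\cup\{\frac10\}$ satisfies $|p/q|\leq \mathsf{x}/k+\frac12$.
\item The closure of $\mathcal{S}_{X,\mu}$ in $\R\cup\{\frac10\}$ is countable. In particular, $\mathcal{S}_{X,\mu}$ is nowhere dense.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p/q\in\mathcal{S}_{X,\mu}$ be nonzero. Reversing the orientation of the foliation if necessary, we may assume that $p>0$. By Corollary \ref{cor: Hu} and Theorem \ref{thm: Thurston}, there are integers $m=a/k$ and $n$ with
\[
mq=np+1,\qquad |m|\leq\mathsf{x}/k.
\]
If $|q|\geq 2$, then $n\neq 0$, so $p\leq|m||q|+1$. This proves (1).

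For (2), use $q/p$ as a coordinate on the complement of the slope $0$. The set $A=\{i+\frac1l : i,l\in\Z,\ l\geq 1\}$ is countable, is closed in $\R$, and contains $\Z$. If $m=0$, then $p=1$ and $q/p\in A$. Otherwise $q/p=\frac1m(n+\frac1p)\in\frac1m A$. In either case $q/p$ lies in
\[
A\cup\bigcup_{0<|m|\leq \mathsf{x}/k}\tfrac1m A,
\]
which is a finite union of closed countable subsets of $\R$. Adding the slope $0$ gives a closed countable subset of the circle of slopes that contains $\mathcal{S}_{X,\mu}$.
\end{proof}

\begin{thebibliography}{BGW13}

\bibitem[BGW13]{BGW13}
S.~Boyer, C.~McA.~Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem[BH19]{BH19}
S.~Boyer and Y.~Hu, \emph{Taut foliations in branched cyclic covers and left-orderable groups}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7921--7957.

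\bibitem[CC03]{CC03}
A.~Candel and L.~Conlon, \emph{Foliations II}, Graduate Studies in Mathematics 60, Amer. Math. Soc., 2003.

\bibitem[CD03]{CD03}
D.~Calegari and N.~M.~Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. \textbf{152} (2003), 149--204.

\bibitem[Cig26]{Cig26}
A.~V.~Cigna, \emph{A formula for the Euler class of foliations}, arXiv:2602.14990.

\bibitem[Dun20]{Dun20}
N.~M.~Dunfield, \emph{Floer homology, group orderability, and taut foliations of hyperbolic $3$-manifolds}, Geom. Topol. \textbf{24} (2020), 2075--2125.

\bibitem[Gab00]{Gab00}
D.~Gabai, \emph{Combinatorial volume preserving flows and taut foliations}, Comment. Math. Helv. \textbf{75} (2000), 109--124.

\bibitem[Hu23]{Hu23}
Y.~Hu, \emph{Euler class of taut foliations and Dehn filling}, Comm. Anal. Geom. \textbf{31} (2023), no.~7, 1749--1782. Statements are numbered as in arXiv:1912.01645.

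\bibitem[Juh15]{Juh15}
A.~Juh\'asz, \emph{A survey of Heegaard Floer homology}, in: New Ideas in Low Dimensional Topology, World Scientific, 2015, 237--296.

\bibitem[Kri20]{Kri20}
S.~Krishna, \emph{Taut foliations, positive $3$-braids, and the L-space conjecture}, J. Topol. \textbf{13} (2020), 1003--1033.

\bibitem[MS74]{MS74}
J.~W.~Milnor and J.~D.~Stasheff, \emph{Characteristic Classes}, Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem[Rob01]{Rob01}
R.~Roberts, \emph{Taut foliations in punctured surface bundles, II}, Proc. London Math. Soc. (3) \textbf{83} (2001), 443--471.

\bibitem[San22]{San22}
D.~Santoro, \emph{L-spaces, taut foliations and the Whitehead link}, arXiv:2201.01211.

\bibitem[Thu86]{Thu86}
W.~P.~Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\end{thebibliography}

\end{document}
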